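\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\bK}{{\mathbb K}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Di}{Dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pd}{pd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
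\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{dfn}{Definition}
\newtheorem*{conj}{Conjecture}

\begin{document}
\title[Kac--Weisfeiler Divisibility]{Kac--Weisfeiler Divisibility for Higher Deformations in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Westaway extended Premet's divisibility theorem to the higher reduced enveloping algebras of a reductive group, under restrictions on the group and on the characteristic. We remove all of these restrictions in odd characteristic, taking as exponent half the codimension of the stabiliser of the $p$-character in the Lie algebra. In particular, this form of the second Kac--Weisfeiler conjecture holds for every reductive group and every $p$-character at the bad primes $3$ and $5$. The main step is a reduction to centralisers which are not Levi subgroups. In characteristic $2$ our results are partial.
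\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\bK$ of characteristic $p>0$, with Lie algebra $\fg$. In 1971, Kac and Weisfeiler \cite{KW} conjectured that $p^{\dim(G\cdot\chi)/2}$ divides the dimension of every module over the reduced enveloping algebra $U_\chi(\fg)$. Premet \cite{Prem} proved this in 1995 for good $p$, under mild further hypotheses. Without such hypotheses the exponent can be too large (see Subsection~\ref{sharp}), and it is natural to replace it by
$$d(\chi)=\tfrac12\dim(\fg/\fg_\chi),\qquad\text{where}\quad \fg_\chi=\{x\in\fg\mid\chi([x,\fg])=0\}.$$
The two exponents agree whenever the stabiliser of $\chi$ in $G$ is smooth, and so under the standard hypotheses of \cite[6.3]{Jan2}. Premet asked for which restricted Lie algebras $p^{d(\chi)}$ always divides the dimensions \cite[4.4]{Prem}, and Kac conjectured that this is so for the Lie algebra of any algebraic group. Shi \cite{Shi} has recently answered Premet's question in dimension less than $p$, and has shown that Kac's conjecture fails for a solvable group.

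In \cite{West1}, Westaway deformed the distribution algebra of the Frobenius kernel $G_{(r+1)}$ to a family of algebras $U^{[r]}_\chi(G)$, with $U_\chi^{[0]}(G)=U_\chi(\fg)$. He showed that their irreducible modules have the form $N\otimes V$, with $N$ an irreducible $\Di(G_{(r)})$-module \cite[Theorem 7.1.2]{West1}, and announced that $p^{\dim(G\cdot\chi)/2}$ divides $\dim V$ \cite[Proposition 7.1.7]{West1}. The proof was completed in \cite{West2}, where the decomposition is shown to classify the irreducible modules; see also \cite{BA}. Two hypotheses are made. One is a condition, called (R), on the character lattice of $G$. The other is that Premet's theorem holds for $\fg$. Our main result (Theorem~\ref{higher}) needs neither:

\medskip
\textit{Let $p>2$, and let $G$, $r$ and $\chi$ be arbitrary. Every irreducible $U^{[r]}_\chi(G)$-module has the form $N\otimes V$, where $N$ is an irreducible $\Di(G_{(r)})$-module, $V$ is an irreducible module for a central extension of $\fg$, and $p^{d(\chi)}$ divides $\dim V$.}
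\medskip

Removing (R) is easy. The difficulty lies in the case $r=0$ (Theorem~\ref{main}), so let us say what was known there. Premet and Skryabin \cite{PS} found a deformation argument which produces the exponent $d(\chi)$. Since there are finitely many nilpotent coadjoint orbits \cite{Xue}, it applies to nilpotent $\chi$ in every characteristic; for some consequences at bad primes, see \cite[Appendix]{West3}. The reduction of Kac--Weisfeiler and Friedlander--Parshall \cite{KW,FP} extends the result to those $\chi$ whose semisimple part has a Levi subgroup as its connected centraliser. At bad primes other centralisers occur, such as $A_4A_4$ in $E_8$ for $p=5$, and $A_2A_2$ in $F_4$, or $A_8$ and $E_6A_2$ in $E_8$, for $p=3$. There is then no parabolic subalgebra to induce from. Deforming $\chi$ to a nilpotent form does not suffice either: in $E_8$ with $p=5$, the function $d$ takes the value $120$, but is at most $119$ on nilpotent forms \cite{West3}. To our knowledge, the divisibility had not been proved for general $\chi$ of this kind.

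We replace parabolic induction by an Euler characteristic. Let $L$ be the centraliser in question and $\fl$ its Lie algebra. The restriction of $U(\fg)$ to an open subset of $\fl^*$ has finite global dimension (Proposition~\ref{gldim}). Any finitely generated bimodule therefore turns $\fg$-modules into virtual $\fl$-modules. The effect of this on dimensions can be read off at one regular semisimple point (Proposition~\ref{rigid}), so a suitable bimodule need only be constructed generically. The obstruction to the expected bimodule is a Brauer class of order at most $2$ (Proposition~\ref{idem}), which is harmless for odd $p$. We obtain an exact formula for the largest power of $p$ dividing all dimensions, in terms of the same quantity for $\fl$ (Theorem~\ref{reduction}). Euler characteristics were used to compute dimensions of $\fg$-modules by Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}, for $p$ greater than the Coxeter number. For $p=2$ we prove the divisibility only when $\chi$ is semisimple or its centraliser is of Levi type, and the general case remains open.

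Section~\ref{sec2} recalls two tools, namely graded characters and the argument of Premet and Skryabin. In Section~\ref{sec3} we introduce the restriction of $U(\fg)$ to $\fl^*$ and study its homological properties, and in Section~\ref{sec4} we prove the reduction to $\fl$. Type $G_2$ in characteristic $3$ needs a separate argument, which is given in Section~\ref{sec5}. Section~\ref{sec6} deduces the main theorems and discusses their sharpness.

\section{Preliminaries}\label{sec2}

\subsection{Reduced Enveloping Algebras}

Fix a maximal torus $T$ inside a Borel subgroup $B$ of $G$, with character group $X(T)$, roots $\Phi\supset\Phi^+$ and triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$. Put $\fb=\fh\oplus\fn^+$. We write $x_\alpha(t)$ for the root subgroups, $\ve_\alpha$ for the corresponding Chevalley root vectors, and $\vh_\alpha=[\ve_\alpha,\ve_{-\alpha}]$. We regard $\fh^*$ as the space of forms vanishing on $\fn^+\oplus\fn^-$. A form is \emph{semisimple} if it is conjugate into $\fh^*$, and \emph{nilpotent} if it is conjugate into $\fb^\perp$.

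The algebra $U(\fg)$ is free over its central subalgebra $Z_p$ generated by the elements $z_x=x^p-x^{[p]}$, for $x\in\fg$. We identify $Z_p$, $G$-equivariantly, with the algebra of $p$-th powers in $\bK[\fg^*]$, by sending $z_x$ to the function $\xi\mapsto\xi(x)^p$. The fibre of $U(\fg)$ at $\chi$ is then $U_\chi(\fg)$. Modules over $U_\chi(\fg)$ are always finite-dimensional.

\begin{dfn}
We denote by $\nu_\fg(\chi)$ the largest integer $n$ such that $p^n$ divides the dimension of every $U_\chi(\fg)$-module.
\end{dfn}

Our aim is the inequality $\nu_\fg(\chi)\geq d(\chi)$, both sides of which are constant on $G$-orbits. Note that $2d(\chi)$ is the rank of the form $\chi([\cdot,\cdot])$. So $d$ is lower semicontinuous, and $2d(\chi)\leq\dim G\cdot\chi$. For a subalgebra $\fl$ we write $d_\fl(\chi)$ and $\nu_\fl(\chi)$ for the invariants of $\chi|_\fl$.

\subsection{Graded Modules}

All gradings are by $X(T)$, with $U(\fg)$ graded by the adjoint action. Let $\xi\in\fh^*$, so that $U_\xi(\fg)$ is graded. The set
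$$\Lambda_\xi=\{\lambda\in\fh^*\mid\lambda(h)^p-\lambda(h^{[p]})=\xi(h)^p\text{ for all }h\in\fh\}$$
has $p^{\dim\fh}$ elements. For $\lambda\in\Lambda_\xi$, the baby Verma module $Z_G(\lambda)$ is graded once a degree is chosen for its generator. Its character is then a shift of $\prod_{\alpha\in\Phi^+}\theta_\alpha$, where $\theta_\alpha=1+e^{-\alpha}+\dots+e^{-(p-1)\alpha}$. Let $S(\lambda)$ be its unique graded-irreducible quotient. The next lemma is standard, and we include a proof because we need it for all $p$.

\begin{lemma}\label{graded}
Let $\xi\in\fh^*$.
\begin{enumerate}
\item The $S(\lambda)$, for $\lambda\in\Lambda_\xi$, are the distinct irreducible $U_\xi(\fg)$-modules. Every graded-irreducible module is a shift of one of them.
\item The character of a graded $U_\xi(\fg)$-module is divisible by the product of the $\theta_\alpha$ with $\alpha\in\Phi^+$ and $\xi(\vh_\alpha)\neq0$. Hence $\nu_\fg(\xi)\geq d(\xi)$.
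\item If $\xi(\vh_\alpha)\neq0$ for all $\alpha\in\Phi$, then $U_\xi(\fg)\cong\prod_{\lambda\in\Lambda_\xi}\End Z_G(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\fn^+$-invariants of $S(\lambda)$ form a graded subspace, and each non-zero homogeneous invariant generates $S(\lambda)$. So they form the highest weight line. Every non-zero submodule contains a non-zero invariant, so the $S(\lambda)$ are irreducible and distinct. Any irreducible or graded-irreducible module is generated by an $\fn^+$-invariant weight vector, homogeneous in the second case. This gives the rest.

(2) Suppose $\xi(\vh_\alpha)\neq0$. A graded composition factor for the subalgebra generated by $\ve_{\pm\alpha}$ is generated by a homogeneous $v$ with $\ve_\alpha v=0$ and $\vh_\alpha v=av$, where $a\notin\bF_p$. Since $\ve_\alpha\ve_{-\alpha}^iv=i(a-i+1)\ve_{-\alpha}^{i-1}v$, it has basis $\ve_{-\alpha}^iv$, $0\leq i<p$. So $\theta_\alpha$ divides the character. Distinct positive roots are not proportional, so the $\theta_\alpha$ are pairwise coprime in the factorial ring $\bZ[X(T)]$. The number of factors is $d(\xi)$.

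(3) By (2) we have $S(\lambda)=Z_G(\lambda)$. Now use (1) and compare dimensions.
\end{proof}

\subsection{Asymptotic Cones}

For $\chi\in\fg^*$, let $\mathcal C_G(\chi)$ be the set of $\chi'\in\fg^*$ such that $(\chi',0)$ lies in the closure of $\{(t\,g\cdot\chi,\,t)\mid g\in G,\ t\in\bK^\times\}$ in $\fg^*\times\bK$. The following argument is due to Premet and Skryabin \cite{PS}.

\begin{lemma}\label{cone}
If $\chi'\in\mathcal C_G(\chi)$, then $\nu_\fg(\chi)\geq d(\chi')$.
\end{lemma}

\begin{proof}
Put $\mathcal O=\bK[[s]]$ and $K=\bK((s))$. There exist $g\in G(K)$ and $0\neq t\in s\mathcal O$ such that $t\,g\cdot\chi$ is defined over $\mathcal O$ and reduces to $\chi'$. Let $M$ be an irreducible $U_\chi(\fg)$-module, and let $\rho$ be the action of $\fg$ on $M\otimes K$, twisted by $g$ so as to have $p$-character $g\cdot\chi$. The elements $\tilde x=t\rho(x)$, for $x\in\fg$, satisfy
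$$[\tilde x,\tilde y]=t\,\widetilde{[x,y]},\qquad \tilde x^{\,p}=t^{p-1}\widetilde{x^{[p]}}+\big(t\,(g\cdot\chi)(x)\big)^p.$$
So the $\mathcal O$-algebra they generate is a lattice in $\End_K(M\otimes K)$, stable under $\ad\rho(\fg)$. Its reduction $C$ modulo $s$ is a commutative local algebra of dimension $(\dim M)^2$. It is generated by elements $\bar x$ with $(\bar x-\chi'(x))^p=0$, and $\fg$ acts on it by derivations with $x\cdot\bar y=\overline{[x,y]}$.

Put $n=2d(\chi')$, and choose $x_i,y_j\in\fg$ with $\chi'([x_i,y_j])=\delta_{ij}$ for $1\leq i,j\leq n$. Set $u_j=\bar y_j-\chi'(y_j)$. The matrix $(x_i\cdot u_j)$ is invertible over $C$, so $C$ has derivations $\partial_i$ with $\partial_iu_j=\delta_{ij}$. If $u_1v=0$, then $u_1\partial_1^jv=-j\partial_1^{j-1}v$ for all $j\geq1$, whence $v\in u_1^{p-1}C$. Thus $C$ is free over $\bK[u_1]/(u_1^p)$. The derivations $\partial_2,\dots,\partial_n$ descend to $C/u_1C$, and induction shows that $p^n$ divides $(\dim M)^2$.
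\end{proof}

\section{The Algebra $A$}\label{sec3}

\subsection{The Centraliser}\label{centraliser}

Given $\chi\in\fg^*$ with $\chi(\fn^+)=0$, put
$$\Psi=\{\alpha\in\Phi\mid\chi(\vh_\alpha)=0\},\qquad m=|\Phi^+\setminus\Psi|.$$
Let $\chi_s\in\fh^*$ be the form which agrees with $\chi$ on $\fh$.

\begin{dfn}
A form is of \emph{Levi type} if it is conjugate to some $\chi$ with $\chi(\fn^+)=0$ and $\Psi=\Phi\cap\bQ\Psi$.
\end{dfn}

We shall also need the weaker condition
\begin{equation}\tag{S}
\Psi\text{ is the intersection of $\Phi$ with a subgroup of }\bZ\Phi.
\end{equation}

\begin{lemma}\label{normal}
\begin{enumerate}
\item If $p>2$, every form is conjugate to one which vanishes on $\fn^+$.
\item Any $\chi$ with $\chi(\fn^+)=0$ is conjugate to a form which agrees with $\chi$ on $\fb$ and vanishes on $\ve_\alpha$ for all $\alpha\notin\Psi$.
\item If $p>3$, or if $p=3$ and $\Phi$ has no component of type $G_2$, then {\rm(S)} holds.
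\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\alpha(\vh_\alpha)=2\neq0$, some $\xi\in\fh^*$ is non-zero on every $\vh_\alpha$. The proper map $G\times^B(\fn^+)^\perp\to\fg^*$ has surjective differential at $(1,\xi)$, and so is surjective.

(2) For $\alpha\in\Phi^+$, applying $x_\alpha(t)$ changes $\chi(\ve_{-\alpha})$ by $-t\chi(\vh_\alpha)$. It does not change $\chi|_\fb$, nor $\chi(\ve_{-\beta})$ for the other positive roots $\beta$ of height at most that of $\alpha$. Now use induction on height.

(3) Give the short roots in each component squared length $1$, so that all $|\alpha|^2$ are integers prime to $p$. The map $\alpha\mapsto|\alpha|^2\alpha^\vee$ extends to a homomorphism $\bZ\Phi\to\bZ\Phi^\vee$. Hence $\alpha\mapsto|\alpha|^2\chi(\vh_\alpha)$ extends to a homomorphism $\bZ\Phi\to\bK$, whose kernel meets $\Phi$ in $\Psi$.
\end{proof}

Until the end of Section~\ref{sec4}, we assume that $\chi$ has the form given by Lemma~\ref{normal}(2) and that (S) holds. Then $\Psi$ is the root system of a connected reductive subgroup $L\supset T$, which fixes $\chi_s$. Moreover $\fg=\fl\oplus\fm$ as $L$-modules, where $\fl=\Lie(L)$ and $\fm$ is spanned by the $\ve_\alpha$ with $\alpha\notin\Psi$. We identify $\fl^*$ with $\fm^\perp$, which contains $\chi$. For $\xi\in\fg^*$, set
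$$\delta(\xi)=\det\big(\xi([\ve_\alpha,\ve_\beta])\big)_{\alpha,\beta\notin\Psi},\qquad\Omega=\{\xi\in\fl^*\mid\delta(\xi)\neq0\}.$$
The weights of $\fm$ sum to zero, so $\delta$ is $L$-invariant. Fix a strictly dominant cocharacter $\gamma$ of $T$. Then $\gamma(s)\cdot\chi$ tends to $\chi_s$ as $s\to0$, and so $\delta(\chi)=\delta(\chi_s)\neq0$.

\begin{lemma}\label{ranks}
We have $d(\chi)=m+d_\fl(\chi)$ and $\nu_\fl(\chi)\geq d_\fl(\chi)$.
\end{lemma}

\begin{proof}
The spaces $\fl$ and $\fm$ are orthogonal for $\chi([\cdot,\cdot])$, which is non-degenerate on $\fm$. This gives the first claim.

The form $\chi_n=\chi-\chi_s$ is nilpotent on $\fl$. A connected reductive group has finitely many nilpotent coadjoint orbits in every characteristic \cite{Xue}, so each of them is stable under the connected group of non-zero scalars. Thus $t\chi_s+\chi_n\in t\,L\cdot\chi$ for all $t\neq0$, and $\chi_n\in\mathcal C_L(\chi)$. As $\chi_s$ vanishes on $[\fl,\fl]$, we have $d_\fl(\chi_n)=d_\fl(\chi)$. Now apply Lemma~\ref{cone} to $L$.
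\end{proof}

\subsection{Global Dimension}

Let $R$ be the algebra of $p$-th powers in $\bK[\Omega]$, and define
$$A=A_G=U(\fg)[\delta^{-p}]\big/\langle\ve_\alpha^p\mid\alpha\notin\Psi\rangle,\qquad A_L=U(\fl)[\delta^{-p}].$$
These are finite free $R$-algebras, whose fibres at $\xi\in\Omega$ are $U_\xi(\fg)$ and $U_\xi(\fl)$. The group $L$ acts on both, and by the PBW theorem $A$ is a free left $A_L$-module.

The next result is close in spirit to Premet's theorem that support varieties lie in $\fg_\chi$ \cite{Prem2}. The second half of its proof is a standard lifting argument; compare \cite{ADS}.

\begin{prop}\label{gldim}
The algebras $A_L$ and $A$ have finite global dimension.
\end{prop}

\begin{proof}
A central localisation of an enveloping algebra has global dimension at most the dimension of the Lie algebra. This deals with $A_L$ and with $B_0=U(\fg)[\delta^{-p}]$. List the $\ve_\alpha^p$ with $\alpha\notin\Psi$ as $z_1,\dots,z_{2m}$. They form a central regular sequence in $B_0$. Put $B_j=B_{j-1}/\langle z_j\rangle$, so that $B_{2m}=A$. Since $A$ is finite over the Noetherian ring $R$, it suffices to show that $\pd_{B_j}M\leq\pd_{B_{j-1}}M$ for every irreducible $A$-module $M$ and every $j$. Let $\rho$ be the action on $M$, and $\xi\in\Omega$ its $p$-character.

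We first deform $M$. For $\alpha\notin\Psi$ we have $\rho(\ve_\alpha)^p=0$. So $g(t)=\sum_{i<p}t^i\rho(\ve_\alpha)^i/i!$ is invertible in $\End(M)[t]$ and has derivative $\rho(\ve_\alpha)g(t)$. It follows that the representation
$$\rho_t(a)=g(t)^{-1}\rho\big(\Ad(x_\alpha(t))a\big)g(t),\qquad a\in U(\fg),$$
has derivative zero. Hence $\rho_t\equiv\rho+t^pc_\alpha$ modulo $t^{2p}$, where $c_\alpha\colon U(\fg)\to\End(M)$ is a derivation along $\rho$. From $\rho_t(z_y)=\xi(\Ad(x_\alpha(t))y)^p$ we get $c_\alpha(z_y)=\xi([\ve_\alpha,y])^p$ for $y\in\fg$. As $\delta(\xi)\neq0$, some linear combination $c$ of the $c_\alpha$ has $c(z_j)=1$ and $c(z_i)=0$ for $i\neq j$. Then $\rho+\epsilon c$ makes $\widetilde M=M\otimes\bK[\epsilon]/(\epsilon^2)$ into a $B_{j-1}$-module on which $z_j$ acts as $\epsilon$.

Take an exact sequence $0\to M_1\to Q\to M\to0$ with $Q$ free over $B_{j-1}$, and lift $Q\to M$ to $\phi\colon Q\to\widetilde M$. Multiplication by $z_j$ and the map $\phi$ induce homomorphisms
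$$M=Q/M_1\longrightarrow M_1/z_jM_1\longrightarrow\epsilon M,$$
whose composite is an isomorphism. So $M$ is a direct summand of $M_1/z_jM_1$. As $z_j$ acts injectively on $M_1$, we obtain $\pd_{B_j}M\leq\pd_{B_{j-1}}M_1\leq\pd_{B_{j-1}}M$.
\end{proof}

This recovers the numerical part of the classical reduction \cite{KW,FP}, for every $p$.

\begin{cor}\label{levi}
If $\Psi=\Phi\cap\bQ\Psi$, then $\nu_\fg(\chi)=m+\nu_\fl(\chi)$.
\end{cor}

\begin{proof}
Let $\fu\subset\fm$ be the nilradical of a parabolic subalgebra with Levi factor $\fl$. The algebra $A$ is free over the local Frobenius algebra $U_0(\fu)$. So a $U_\chi(\fg)$-module $M$ has finite projective dimension over $U_0(\fu)$, and is therefore free over it. Hence $\dim M=p^m\dim M^\fu$, and $M^\fu$ is a $U_\chi(\fl)$-module. Conversely, induction from $\fl\oplus\fu$ multiplies dimensions by $p^m$.
\end{proof}

\subsection{Euler Characteristics}

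Let $J$ be $G$ or $L$, with Lie algebra $\mathfrak j$, and let $Q$ be a finitely generated graded $A_J$-module. For a finite-dimensional $A_J$-module $M$, Proposition~\ref{gldim} allows us to define
$$\langle Q,M\rangle=\sum_i(-1)^i\dim\Ext^i_{A_J}(Q,M).$$
When $M$ is graded, we define $\langle Q,M\rangle_T\in\bZ[X(T)]$ in the same way, with characters in place of dimensions. Both are additive in $M$. For $a\in\bZ[X(T)]$, let $a(1)$ be the sum of its coefficients.

\begin{prop}\label{rigid}
Let $a,b\in\bZ[X(T)]$. Suppose that $a\,\langle Q,Z_J(\lambda)\rangle_T=b\,\ch Z_J(\lambda)$ for one baby Verma module $Z_J(\lambda)$ with $p$-character in $\Omega\cap\fh^*$. Then $a(1)\langle Q,M\rangle=b(1)\dim M$ for every $U_\chi(\mathfrak j)$-module $M$.
\end{prop}

\begin{proof}
Choose a finite resolution of $Q$ by finitely generated graded projective modules $Q_i$, so that $\langle Q,M\rangle=\sum(-1)^i\dim\Hom_{A_J}(Q_i,M)$. Suppose $\mathcal M$ is a family of $A_J$-modules, free of finite rank over a connected base. Then $\Hom_{A_J}(Q_i,\mathcal M)$ is a direct summand of a power of $\mathcal M$, and its formation commutes with base change. So $\langle Q,-\rangle$ is constant in the family, and so is $\langle Q,-\rangle_T$ if the family is graded over a base in degree zero.

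The baby Verma modules with $p$-character in $\Omega\cap\fh^*$ form such a graded family over an open subset of $\fh^*$. Hence the additive function
$$f(M)=a\,\langle Q,M\rangle_T-b\,\ch M,$$
which commutes with grading shifts, vanishes on $Z_J(\lambda)$ for all $\lambda\in\Lambda_{\chi_s}$. Put all highest weight vectors in the same degree. In the graded Grothendieck group, write $[Z_J(\lambda)]=\sum_\mu a_{\lambda\mu}[S(\mu)]$ with $a_{\lambda\mu}\in\bZ[X(T)]$. The square matrix $(a_{\lambda\mu})$ differs from the identity only by terms $e^\eta$ with $\eta<0$, so its determinant is non-zero. Therefore $f(S(\mu))=0$ for all $\mu$. By Lemma~\ref{graded}(1), the required identity holds for all $U_{\chi_s}(\mathfrak j)$-modules.

Finally, let $M$ be a $U_\chi(\mathfrak j)$-module. Twist the action on $M\otimes\bK[s^{\pm1}]$ by $\gamma(s)$, so that the $p$-character is $\gamma(s)\cdot\chi$. Then $R$ acts through $\bK[s]$, so the $A_J[s]$-submodule generated by $M$ is free of rank $\dim M$ over $\bK[s]$. Its fibre at $s=1$ is $M$, and its fibre at $s=0$ is a $U_{\chi_s}(\mathfrak j)$-module. The result follows by constancy.
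\end{proof}

\section{Reduction to the Centraliser}\label{sec4}

In this section $p$ is odd. We write $[\alpha]=\sum_{|i|\leq(p-1)/2}e^{i\alpha}$, and put
$$c_L=\prod_{\alpha\in\Phi^+\cap\Psi}[\alpha],\qquad\sigma=\prod_{\alpha\in\Phi^+\setminus\Psi}[\alpha].$$
We grade baby Verma modules so that $\ch Z_L(\lambda)=c_L$ and $\ch Z_G(\lambda)=\sigma c_L$. Note that $\sigma(1)=p^m$.

\subsection{An Invariant Idempotent}

\begin{prop}\label{idem}
There exist an $L$-stable open subset $\Omega_0\subset\Omega$, an $L$-invariant idempotent section $e$ of $A$ over $\Omega_0$, a point $\xi\in\Omega_0\cap\fh^*$ with $\xi(\vh_\alpha)\neq0$ for all $\alpha\in\Phi$, and a power $u$ of $2$, such that
$$\ch\big(eZ_G(\lambda)\big)=u\,c_L\qquad\text{for all }\lambda\in\Lambda_\xi.$$
\end{prop}

\begin{proof}
\emph{Step 1: the generic fibre.} Let $F$ be the field of fractions of $S(\fh)$, and $F_0$ its subfield generated by the $h^p-h^{[p]}$. Let $E=A\otimes_RF_0$ be the fibre of $A$ at the generic point of $\fh^*$. Let $Z$ be the baby Verma module over $F$ with the tautological highest weight $\lambda\colon\fh\to F$. The natural graded map $E\to\End_F(Z)$ is an isomorphism, as one sees by extending scalars from $F_0$ to an algebraic closure and applying Lemma~\ref{graded}(3). In particular, the centre of $E$ is $F$.

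Let $\Sigma$ be the set of degrees of $Z$. For $\mu\in\Sigma$, let $1_\mu\in E$ be the projection onto the part of degree $\mu$. These are the primitive central idempotents of $E^T$, and $1_\mu E1_{\mu'}$ is a non-zero subspace of degree $\mu-\mu'$. An element $h\in\fh$ acts in degree $\mu$ as $\lambda(h)$ plus a constant in $\bK$ which depends only on $h$ and $\mu$.

Let $D$ be the centraliser of $\fl$ in $E^T$, that is, the algebra of graded $\fl$-endomorphisms of $Z$ over $F$. By Lemma~\ref{graded}(3) for $L$, the graded $\fl$-module $Z$ is a direct sum of shifted baby Verma modules, whose weights lie in $F$. Since the action of $\fh$ is determined by the degree, each summand is determined by its character $e^\eta c_L$. Writing $\sigma=\sum n_\eta e^\eta$, we therefore have
$$D=\prod_{n_\eta>0}D\epsilon_\eta,\qquad D\epsilon_\eta\cong\operatorname{Mat}_{n_\eta}(F),$$
where the $\epsilon_\eta$ are the primitive central idempotents of $D$. The set $\{\mu\mid\epsilon_\eta1_\mu\neq0\}$ is the support of $e^\eta c_L$, and so has barycentre $\eta$. Observe that $n_0>0$.

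\emph{Step 2: symmetries.} The group $N_L(T)$ acts on $E$. So $W_L=N_L(T)/T$ acts on $E^T$, $D$ and $F$. It acts faithfully on $X(T)/pX(T)$ by Minkowski's lemma, as $p>2$, and hence faithfully on $F_0$ and $F$. An element $w\in W_L$ permutes the $1_\mu$, say $w(1_\mu)=1_{\pi(\mu)}$. Comparing degrees gives $\pi(\mu)-\pi(\mu')=w(\mu-\mu')$. As $\Sigma$ has barycentre $0$, it follows that $\pi(\mu)=w\mu$. Therefore $w(\epsilon_\eta)=\epsilon_{w\eta}$.

There is an anti-automorphism $\tau$ of $G$ which is the identity on $T$ and exchanges the root subgroups of $\alpha$ and $-\alpha$ for each $\alpha$ \cite[II.1.16]{Jan}. It induces an anti-automorphism of $E$ which fixes $\fh$, preserves $\fl$ and negates degrees. The same comparison of degrees shows that $\tau$ fixes every $1_\mu$, and so every $\epsilon_\eta$. Applying $\tau$ to $h1_\mu$ shows that it fixes $\lambda(h)$ for all $h\in\fh$, so $\tau$ is $F$-linear. For $n\in N_L(T)$ we have $\tau\circ\Ad(n)=\Ad(\tau(n)^{-1})\circ\tau$ and $\tau(n)^{-1}\in nT$. Hence $\tau$ commutes with $W_L$ on $E^T$.

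By Galois descent, $C=(D\epsilon_0)^{W_L}$ is a central simple algebra over $F^{W_L}$, with $C\otimes_{F^{W_L}}F=D\epsilon_0$. The map $\tau$ gives an isomorphism $C\cong C^{op}$ over $F^{W_L}$, so the Brauer class of $C$ has order at most $2$. The order and the index of a Brauer class have the same prime factors, so the index $u$ of $C$ is a power of $2$. A primitive idempotent $e$ of $C$ has rank $u$ in $\operatorname{Mat}_{n_0}(F)$. Thus $e\in E$ commutes with $\fl$, is fixed by $N_L(T)$, and satisfies $\ch(eZ)=u\,c_L$.

\emph{Step 3: extension.} Choose a non-empty $W_L$-stable affine open set $Y\subset\fh^*$ over which $e$ is defined and on which no $\vh_\alpha$ vanishes. For any $\xi\in Y$, we have $\ch(eZ_G(\lambda))=u\,c_L$ for all $\lambda\in\Lambda_\xi$, since the rank of an idempotent is constant in a connected family.

For $\xi\in Y$ we have $\fl_\xi=\fh$ and $\fl^*=\fl\cdot\xi\oplus\fh^*$. So the map $L\times^{N_L(T)}Y\to\Omega$ is \'etale. It is also injective, because the reduced connected stabiliser in $L$ of each point of $Y$ is $T$. It is therefore an isomorphism onto an open set $\Omega_0$.

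The scheme $\operatorname{Spec}R$ is the Frobenius twist $\Omega^{(1)}$, on which the Frobenius kernel $L_{(1)}$ acts trivially. Thus $\Omega_0^{(1)}=L\times^HY^{(1)}$, where $H=L_{(1)}N_L(T)$. Consequently, restriction identifies the algebra of $L$-invariant sections of $A$ over $\Omega_0$ with the algebra of $H$-invariant sections of its restriction to $Y$. Invariance under $L_{(1)}$ means commuting with $\fl$. So $e$ is $H$-invariant, and extends to an $L$-invariant idempotent over $\Omega_0$.
\end{proof}

\subsection{The Reduction Theorem}

\begin{theorem}\label{reduction}
Suppose that $p>2$ and that {\rm(S)} holds. Then $\nu_\fg(\chi)=m+\nu_\fl(\chi)$.
\end{theorem}

\begin{proof}
Keep the notation of Proposition~\ref{idem}, and set
$$P=\{a\in A\mid ae=a\text{ over }\Omega_0\},\qquad P'=\{a\in A\mid ea=a\text{ over }\Omega_0\}.$$
As $e$ has degree zero and commutes with $\fl$, these are graded bimodules for the pairs $(A,A_L)$ and $(A_L,A)$ respectively. Both are finitely generated over $R$. Since $\xi$ is a $T$-fixed point of $\Omega_0$, there is a $T$-invariant $f\in R$ which vanishes outside $\Omega_0$ but not at $\xi$. Then $P_f=A_fe$ is projective over $A_f$, and $P'_f=eA_f$ is projective over $(A_L)_f$. Ext groups into modules with $p$-character $\xi$ may be computed after inverting $f$.

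For $\lambda\in\Lambda_\xi$, we thus have $\langle P,Z_G(\lambda)\rangle_T=\ch(eZ_G(\lambda))=u\,c_L$. Proposition~\ref{rigid}, with $a=\sigma$ and $b=u$, gives
\begin{equation}\label{down}
p^m\,\langle P,M\rangle=u\dim M\qquad\text{for every $U_\chi(\fg)$-module }M.
\end{equation}
The right action of $A_L$ on $P$ makes each $\Ext^i_A(P,M)$ into a left $A_L$-module. The central subalgebra $R$ acts on it through $M$, so it is a $U_\chi(\fl)$-module. Hence $p^{\nu_\fl(\chi)}$ divides $\langle P,M\rangle$. As $u$ is prime to $p$, we get $\nu_\fg(\chi)\geq m+\nu_\fl(\chi)$.

For the other inequality, Lemma~\ref{graded}(3) gives $eU_\xi(\fg)=\bigoplus_{\lambda\in\Lambda_\xi}eZ_G(\lambda)\otimes Z_G(\lambda)^*$. The graded $\fl$-module $eZ_G(\lambda)$ has character $u\,c_L$, so it is a sum of $u$ copies of $Z_L(\lambda')$. Here $\lambda'-\lambda$ is the differential of a fixed character of $T$, so $\lambda\mapsto\lambda'$ permutes $\Lambda_\xi$. It follows that $\langle P',Z_L(\lambda')\rangle_T=u\,\ch Z_G(\lambda)=u\sigma c_L$. Proposition~\ref{rigid} now gives
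$$\langle P',M'\rangle=u\,p^m\dim M'\qquad\text{for every $U_\chi(\fl)$-module }M'.$$
The left-hand side is an alternating sum of dimensions of $U_\chi(\fg)$-modules. Hence $\nu_\fg(\chi)\leq m+\nu_\fl(\chi)$.
\end{proof}

\section{The Group $G_2$ in Characteristic Three}\label{sec5}

Condition (S) can fail for this group, so we use Lemma~\ref{cone} directly. Throughout this section $G$ has type $G_2$ and $p=3$. The simple roots are $\alpha$ (short) and $\beta$ (long). For $\eta\in\Phi^+$, let $\xi_\eta\in\fb^\perp$ take the value $1$ on $\ve_{-\eta}$ and $0$ on the other root vectors.

\subsection{Nilpotent Forms}

\begin{lemma}\label{g2nil}
Let $\mathcal N=G\cdot\fb^\perp$.
\begin{enumerate}
\item If $\eta$ is short, then $d(\xi_\eta)=4$.
\item For $j=5,6$, the set $\{\xi\in\mathcal N\mid d(\xi)<j\}$ has dimension less than $2j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta$, $\eta'$ and $\eta+\eta'$ are roots, then $[\ve_\eta,\ve_{\eta'}]$ vanishes only when $\eta$ and $\eta'$ are short and their sum is long. A short root is a sum of two roots in three ways, and is non-zero on $\fh$. This gives (1).

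Grade $\fg$ by height. The form attached to $\xi_\alpha+\xi_\beta$ pairs $\fg(i)$ with $\fg(-1-i)$. For $i=0,\dots,4$ the ranks are $2,1,1,1,1$, so $d(\xi_\alpha+\xi_\beta)=6$. As $\mathcal N$ is irreducible of dimension at most $12$, this proves (2) for $j=6$.

Now grade $\fg$ by the coefficient of $\beta$, and let $\xi'=\xi_{\alpha+\beta}+\xi_{3\alpha+\beta}$. Its form pairs $\fh$ perfectly with $\langle\ve_{-\alpha-\beta},\ve_{-3\alpha-\beta}\rangle$, and $\langle\ve_\alpha,\ve_{-\alpha}\rangle$ perfectly with $\langle\ve_{-\beta},\ve_{-2\alpha-\beta}\rangle$, so it has rank $4$ on $\fg(0)\times\fg(-1)$. It also pairs $\ve_\beta$ with $\ve_{-3\alpha-2\beta}$. Hence $d(\xi')=5$.

If $\xi\in\fb^\perp$ is non-zero on both $\ve_{-\alpha}$ and $\ve_{-\beta}$, then it degenerates to $\xi_\alpha+\xi_\beta$ under $T$ and scalars, so $d(\xi)=6$. Thus $\{\xi\in\mathcal N\mid d(\xi)<5\}$ lies in the union of the two sets $G\cdot\fp^\perp$, where $\fp$ is $\fb+\bK\ve_{-\alpha}$ or $\fb+\bK\ve_{-\beta}$. Each of these is closed and irreducible of dimension at most $10$, and contains $\xi'$. This proves (2) for $j=5$.
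\end{proof}

\subsection{Arbitrary Forms}

\begin{prop}\label{g2}
For every $\chi\in\fg^*$ we have $\nu_\fg(\chi)\geq d(\chi)$.
\end{prop}

\begin{proof}
Put $\chi$ in the form of Lemma~\ref{normal}(2). For short $\eta$ we have $\vh_\eta=\pm\vh_\alpha$, while the positive long roots give $\vh_\beta$, $\vh_\alpha+\vh_\beta$ and $\vh_\alpha+2\vh_\beta$. So $\Psi$ is empty, a pair of opposite long roots, all of $\Phi$, or the set of short roots. In the first three cases, Corollary~\ref{levi} and Lemma~\ref{ranks} apply. In the last case
$$\chi=\chi_s+a\,\xi_\alpha+b\,\xi_{\alpha+\beta}+c\,\xi_{2\alpha+\beta},\qquad a,b,c\in\bK.$$
By Lemma~\ref{graded}(2) we may assume that $\chi\neq\chi_s$. The weights $0$, $\alpha$, $\alpha+\beta$ and $2\alpha+\beta$ are the vertices of a parallelogram. Acting by a suitable cocharacter and rescaling, we see that $\mathcal C_G(\chi)$ contains a non-zero multiple of some $\xi_\eta$ with $\eta$ short. So $\nu_\fg(\chi)\geq4$ by Lemmas~\ref{cone} and \ref{g2nil}(1).

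It remains to treat $d(\chi)\in\{5,6\}$. The set of pairs $(\xi,t)$ with $\xi\in G\cdot(t\chi_s+\fb^\perp)$ is closed, since $G/B$ is complete. Hence $\mathcal C_G(\chi)\subset\mathcal N$. Moreover, $\mathcal C_G(\chi)$ is a non-empty hypersurface in an irreducible variety of dimension $\dim G\cdot\chi+1$, so it has dimension at least $2d(\chi)$. By Lemma~\ref{g2nil}(2) it contains some $\chi'$ with $d(\chi')\geq d(\chi)$, and Lemma~\ref{cone} completes the proof.
\end{proof}

\section{Higher Reduced Enveloping Algebras}\label{sec6}

\subsection{Divisibility}

We return to an arbitrary connected reductive group $G$, and begin with $r=0$.

\begin{theorem}\label{main}
Let $\chi\in\fg^*$. If $p=2$, assume that $\chi$ is semisimple or of Levi type. Then $p^{d(\chi)}$ divides the dimension of every $U_\chi(\fg)$-module.
\end{theorem}

\begin{proof}
Semisimple forms are covered by Lemma~\ref{graded}(2). Forms of Levi type are covered by Corollary~\ref{levi} and Lemma~\ref{ranks}. So let $p>2$.

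A simple normal subgroup of type $G_2$ is a direct factor of $G$. For a direct product, $d$ is additive and the irreducible modules are tensor products of irreducible modules for the factors. By Proposition~\ref{g2}, we may therefore assume that $G$ has no factor of type $G_2$ if $p=3$. Lemma~\ref{normal} then places us in the setting of Section~\ref{sec4}. Theorem~\ref{reduction} and Lemma~\ref{ranks} give
$$\nu_\fg(\chi)=m+\nu_\fl(\chi)\geq m+d_\fl(\chi)=d(\chi).\qedhere$$
\end{proof}

Recall from \cite{West1} that $U^{[r]}(G)$ is generated by $\Di^+_{p^{r+1}-1}(G)$. It contains $\Di(G_{(r)})$, and the Frobenius morphism induces a surjection $\Upsilon_{r,r}\colon U^{[r]}(G)\to U(\fg)$. The algebra $U_\chi^{[r]}(G)$ is its quotient by the relations $x^{\otimes p}-x^p=\chi(\Upsilon_{r,r}(x))^p$, for $x\in\Di^+_{p^r}(G)$.

Assumption (R) says that every class in $X(T)/p^rX(T)$ contains a weight $\lambda$ with $0\leq\langle\lambda,\alpha^\vee\rangle<p^r$ for all simple roots $\alpha$. We use the following result of Westaway (\cite[Theorem 7.1.2]{West1} and \cite[\S4.1]{West2}). Suppose (R) holds, and let $N$ be an irreducible $\Di(G_{(r)})$-submodule of an irreducible $U^{[r]}_\chi(G)$-module $M$. Then $N$ extends to $U^{[r]}(G)$, the space $V=\Hom_{\Di(G_{(r)})}(N,M)$ is an irreducible $U_\chi(\fg)$-module, and $M\cong N\otimes V$ as $U^{[r]}(G)$-modules.

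Choose a surjection $\widetilde G\to G$ of connected reductive groups, defined over $\bF_p$, whose kernel is a central torus and for which the derived group of $\widetilde G$ is simply-connected. Write $\tilde\fg$ for its Lie algebra, and $\tilde\chi$ for the pullback of $\chi$.

\begin{theorem}\label{higher}
Let $r\geq0$ and $\chi\in\fg^*$. If $p=2$, assume that $\chi$ is semisimple or of Levi type. Let $M$ be an irreducible $U^{[r]}_\chi(G)$-module, $N$ an irreducible $\Di(G_{(r)})$-submodule of $M$, and $V=\Hom_{\Di(G_{(r)})}(N,M)$. Then:
\begin{enumerate}
\item $V$ is an irreducible $U_{\tilde\chi}(\tilde\fg)$-module, and $M\cong N\otimes V$ as $U^{[r]}(\widetilde G)$-modules;
\item $p^{d(\chi)}$ divides $\dim V$.
\end{enumerate}
Consequently, in any finite-dimensional $U^{[r]}_\chi(G)$-module, every irreducible $\Di(G_{(r)})$-module has composition multiplicity divisible by $p^{d(\chi)}$.
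\end{theorem}

\begin{proof}
The morphism $\widetilde G\to G$ is smooth. So it induces surjections $\Di_k(\widetilde G)\to\Di_k(G)$ and $\Di(\widetilde G_{(r)})\to\Di(G_{(r)})$, and these commute with Frobenius. By the universal property \cite[Proposition 3.1.1]{West1}, we obtain a surjection $U^{[r]}_{\tilde\chi}(\widetilde G)\to U^{[r]}_\chi(G)$. Hence $M$ and $N$ remain irreducible for $\widetilde G$, and $V$ is unchanged.

The character lattice for $\widetilde G$ contains weights dual to the simple coroots, so $\widetilde G$ satisfies (R). Westaway's result now gives (1). As $\tilde\fg\to\fg$ is surjective, $d(\tilde\chi)=d(\chi)$, and $\tilde\chi$ is semisimple or of Levi type if $\chi$ is. So (2) follows from Theorem~\ref{main}. The last statement follows by taking a composition series.
\end{proof}

\subsection{Sharpness}\label{sharp}

A $U_\chi(\fg)$-module lifts along $\Upsilon_{r,r}$ to a $U_\chi^{[r]}(G)$-module on which $\Di(G_{(r)})$ acts trivially. So no exponent larger than $\nu_\fg(\chi)$ is possible in Theorem~\ref{higher}. Under the standard hypotheses, $\nu_\fg(\chi)=d(\chi)$ by Premet and Topley \cite{PT}. Theorem~\ref{reduction} shows that the exponent is also exact for some forms which are not of Levi type.

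\begin{cor}
Suppose that $p>2$, and that $G$ has no factor of type $G_2$ if $p=3$. If $\chi$ is semisimple, then $\nu_\fg(\chi)=d(\chi)$.
\end{cor}

\begin{proof}
Take $\chi\in\fh^*$. The $\vh_\beta$ with $\beta\in\Psi$ span a restricted subalgebra of $\fh$ on which $\chi$ vanishes, so some $\lambda\in\Lambda_\chi$ vanishes on it as well. This $\lambda$ defines a one-dimensional $U_\chi(\fl)$-module. Hence $\nu_\fl(\chi)=0$, and $\nu_\fg(\chi)=m=d(\chi)$.
\end{proof}

It is well known that one cannot replace $d(\chi)$ by $\dim(G\cdot\chi)/2$ in general. For example, let $\chi$ be a regular nilpotent form on $\mathfrak{gl}_p$. A baby Verma module whose $\rho$-shifted highest weight is $(0,1,\dots,p-1)$ is isomorphic to its twist by the trace, because its isomorphism class depends only on the Weyl group orbit of that weight \cite{Jan2}. Such an isomorphism is a non-scalar $\mathfrak{sl}_p$-endomorphism. So $U_\chi(\mathfrak{sl}_p)$ has a non-zero module of dimension less than $p^{|\Phi^+|}=p^{\dim(SL_p\cdot\chi)/2}$.

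\subsection{A Conjecture}

Our method does not reach the remaining forms in characteristic $2$. There, condition (S) can fail in types $B$, $C$ and $F_4$, and the Weyl group need not act faithfully on $\fh^*$. More seriously, the factor $u$ in Equation~(\ref{down}) would no longer be known to be prime to $p$. We expect that these are defects of the method only.

\begin{conj}
Theorems~\ref{main} and \ref{higher} hold for every $\chi\in\fg^*$ when $p=2$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{ADS} M. Auslander, S. Ding and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993), 273--317.

\bibitem{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.

\bibitem{BA} P. Boixeda Alvarez, \emph{Toward partial Verma functors of $\mathcal U^{[r]}(\fg)$ and related results}, arXiv:1911.07097.

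\bibitem{FP} E. Friedlander and B. Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. 110 (1988), 1055--1093.

\bibitem{Jan} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd edition, Amer. Math. Soc., 2003.

\bibitem{Jan2} J. C. Jantzen, \emph{Representations of Lie algebras in prime characteristic}, in: Representation Theories and Algebraic Geometry, Kluwer, 1998, 185--235.

\bibitem{KW} V. Kac and B. Weisfeiler, \emph{The irreducible representations of Lie $p$-algebras}, Funkcional. Anal. i Prilo\v zen. 5 (1971), 28--36.

\bibitem{Prem} A. Premet, \emph{Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. 121 (1995), 79--117.

\bibitem{Prem2} A. Premet, \emph{Support varieties of non-restricted modules over Lie algebras of reductive groups}, J. London Math. Soc. 55 (1997), 236--250; corrigenda and addenda, arXiv:0711.2128.

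\bibitem{PS} A. Premet and S. Skryabin, \emph{Representations of restricted Lie algebras and families of associative $\mathcal L$-algebras}, J. Reine Angew. Math. 507 (1999), 189--218.

\bibitem{PT} A. Premet and L. Topley, \emph{Modular representations of Lie algebras of reductive groups and Humphreys' conjecture}, arXiv:2010.10800.

\bibitem{Shi} Y. Shi, \emph{Simple modules of restricted Lie algebras}, arXiv:2612.08351.

\bibitem{West1} M. Westaway, \emph{Higher deformations of Lie algebra representations I}, arXiv:1807.00660.

\bibitem{West2} M. Westaway, \emph{Higher deformations of Lie algebra representations II}, arXiv:1904.10860.

\bibitem{West3} M. Westaway, \emph{A note on Humphreys' conjecture on blocks}, arXiv:2111.10909.

\bibitem{Xue} T. Xue, \emph{Nilpotent coadjoint orbits in small characteristic}, J. Algebra 397 (2014), 111--140.

\end{thebibliography}

\end{document}
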